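\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\cal F}}
\newcommand{\Var}{{\cal V}ar}
\newcommand{\ty}{\mathit{ty}}
\newcommand{\In}{\mathit{In}}
\newcommand{\out}{\mathit{out}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\leT}{\leq_{\cal T}}
\newcommand{\geT}{\geq_{\cal T}}
\newcommand{\gtF}{>_{\F}}
\newcommand{\eqF}{=_{\F}}
\newcommand{\sT}[1]{\succ^{#1}_{\cal T}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\lto}[1]{\leadsto_{#1}}

\begin{document}

\title{A Decidable Transitive Extension of the\\ Computability Path Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We define a recursive path ordering on simply typed $\lambda$-terms
that is transitive, well-founded and decidable. It strictly extends
the transitive closure of the computability path ordering, inductive
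types and small symbols included. Application and abstraction may be
placed anywhere in the precedence, and a single type check replaces
accessibility. Comparisons are decided by a reduction to
intuitionistic implicational logic.
\end{abstract}

\section{Introduction}

The higher-order recursive path ordering HORPO of Jouannaud and
Rubio~\cite{JR99,JR07} proves termination of higher-order rules
combined with $\beta$-reduction. Blanqui, Jouannaud and
Rubio~\cite{BJR07} merged it with the computability closure into one
recursive definition. Their main theorem states that the transitive
closure of the resulting relation is a decidable higher-order
reduction ordering. The algorithm they give decides one step of the
relation, which is not transitive. One case of the definition was also
too liberal, and was corrected in~\cite{BJR08} after a counterexample
of Kop and van Raamsdonk. The corrected relation, the computability
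path ordering CPO, received its strongest form in~\cite{BJR15}, with
accessible subterms and with \emph{small} symbols, which may be below
application and abstraction. It has since been adapted to rewriting on
$\beta\eta$-normal forms~\cite{NM25}. CPO is not transitive either.

Other work obtains transitivity by building it into the
definition. This is the case for the transitive closure of Blanqui's
computability ordering~\cite{B06} and for the iterative path orderings
of Kop and van Raamsdonk~\cite{KR08,K12}. We know of no decision
procedure for these orderings, nor for the transitive closure of
CPO. The difficulty is that an intermediate term may contain arbitrary
$\beta$-redexes, of unbounded size and type. The recent applicative
path order of~\cite{HSTY26} is transitive, but does not treat
abstraction.

This paper gives an ordering that is both transitive and decidable,
and improves on~\cite{BJR07,BJR15} as follows:
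\begin{enumerate}
\item The ordering itself is decidable, and so is the existence of
  parameters that orient a given finite set of rules;
\item Every instance of CPO is contained in one of its instances, and
  it orients rules that no chain of CPO steps orients;
\item The precedence on function symbols, applications and
  abstractions is an arbitrary well-founded quasi-ordering, a
  possibility raised in~\cite{BJR08}. In particular, the typing
  conditions imposed on small symbols in~\cite{BJR15} are not needed;
\item One type check replaces accessible subterms, basic sorts and
  structurally smaller terms. It covers mutually recursive types,
  including those that occur negatively in each other.
\end{enumerate}
We also show by a counterexample that the one type check of CPO whose
necessity was left open in~\cite{BJR15} cannot be removed.

Several ideas are borrowed. The set that annotates the ordering comes
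from~\cite{BJR07}. Closing under the ordering itself, and using the
closure when comparing arguments, come from~\cite{B06}. Auxiliary
symbols are used in a similar spirit in~\cite{KR08}. Our computability
predicate combines Prawitz's strong validity~\cite{P71} with Mendler's
fixpoints~\cite{M91}. The decision procedure is in the style of filter
models~\cite{BCD83}, and its correctness proof uses the two maps of
normalization by evaluation~\cite{BS91}. The main new observation is
that the behaviour of a term in all comparisons leading to a fixed
right-hand side is described by finitely many implicational formulas.

\section{Higher-Order Algebras}

\emph{Types} $\sigma,\tau,\rho$ are built with $\ra$ from a set of
\emph{sorts}; every data type counts as a sort. Each variable has a
type, and each type has infinitely many variables. A \emph{function
symbol} $f:\sigma_1\times\dots\times\sigma_n\ra\sigma$ builds a term
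$f(\vec s)$ of type $\sigma$, which may be functional. A \emph{binder}
$\kappa$ of type $\sigma\ra\tau$ builds a term $\kappa x.u$ of that
type from a variable $x:\sigma$ and a term $u:\tau$.

The \emph{ordinary symbols} are the function symbols of a signature
$\F$ and, for each type $\sigma\ra\tau$, an application symbol
$@_{\sigma\ra\tau}:(\sigma\ra\tau)\times\sigma\ra\tau$ and a binder
$\lambda_{\sigma\ra\tau}$. \emph{Terms} are built from variables and
ordinary symbols, and are taken up to renaming of bound variables. We
write $\ty(s)$ for the type of $s$ and $\Var(s)$ for its set of free
variables; $s$ is \emph{ground} if that set is empty. Substitutions
preserve types and avoid capture.

A \emph{higher-order reduction ordering} is a transitive, well-founded
relation on terms that is stable under substitution, contains $\beta$-
and $\eta$-reduction, and is monotonic: $s>t$ implies $u[s]>u[t]$ when
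$\ty(s)=\ty(t)$. A set of rules contained in such an ordering
terminates together with $\beta$ and $\eta$.

For a relation $R$, we write $\vec s\,R_{lex}\,\vec t$ if
$s_j\,R\,t_j$ for some $j$ such that $s_i=t_i$ for all $i<j$. We write
$\vec s\,R_{mul}\,\vec t$ if, as multisets, $\vec s=M+M'$ and
$\vec t=M+N$, where $M'$ is nonempty and each element of $N$ is
$R$-below an element of $M'$. Both extensions preserve
well-foundedness, the first for lists of bounded length. Both satisfy
\begin{equation}\label{e:comp}
\vec s\;R_{stat}\;\vec t\;R'_{stat}\;\vec u
\quad\text{implies}\quad
\vec s\;(R\cup R'\cup RR')_{stat}\;\vec u .
\end{equation}

\section{The Transitive Path Ordering}

\subsection{Ingredients}

A \emph{level} is a pair $\ell=(\alpha,\epsilon)$ of an ordinal, its
\emph{index}, and a sign $\epsilon\in\{+,-\}$. We put $m\leq\ell$ if
$m=\ell$ or $m$ has a smaller index than $\ell$. The level $\bar\ell$
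is $\ell$ with the opposite sign. Thus $m\leq\bar\ell$ iff
$\ell\not\leq m$. The ordering has three parameters:
\begin{itemize}
\item a level $|A|$ for each sort $A$;
\item a \emph{precedence} $\geq_\F$, which is any quasi-ordering on
  the ordinary symbols whose strict part $\gtF$ is well-founded; its
  equivalence is written $\eqF$;
\item a \emph{status} $stat_f\in\{lex,mul\}$ for each function symbol,
  applications included. Equivalent function symbols have the same
  status, and arities are bounded in each class of status $lex$.
\end{itemize}

The levels determine a type ordering. In its definition we regard a
level $\ell$ as an additional sort with $|\ell|=\ell$. For
$\tau=\tau_1\ra\dots\ra\tau_n\ra A$, let
\[
\out(\tau)=|A|,\qquad
\In(\tau)=\{\tau_1,\dots,\tau_n,\overline{|A|}\}.
\]
We say that $\tau$ \emph{accepts} $\sigma$ if $\sigma\leT\tau'$ for
some $\tau'\in\In(\tau)$. By induction on
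$\sigma=\sigma_1\ra\dots\ra\sigma_k\ra A'$, we define
\[
\sigma\leT\tau\quad\text{iff}\quad
\out(\sigma)\leq\out(\tau)\text{ and $\tau$ accepts }
\sigma_1,\dots,\sigma_k .
\]

\begin{lemma}\label{l:types}
\begin{enumerate}
\item[(i)] $\leT$ is a quasi-ordering. If $\tau$ accepts $\sigma$,
  $\sigma'\leT\sigma$ and $\tau\leT\tau'$, then $\tau'$ accepts
  $\sigma'$.
\item[(ii)] $\sigma\ra\rho\leT\tau$ iff $\rho\leT\tau$ and $\tau$
  accepts $\sigma$. In particular $\tau\leT\sigma\ra\tau$.
\item[(iii)] $\sigma\ra\tau$ accepts $\rho$ iff $\rho\leT\sigma$ or
  $\tau$ accepts $\rho$.
\item[(iv)] $\sigma\leT\ell$ iff the sorts occurring positively in
  $\sigma$ have level at most $\ell$, and those occurring negatively
  have level at most $\bar\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\leT\tau$, each member of $\In(\sigma)$ is below a member of
$\In(\tau)$. So $\rho\leT\sigma\leT\tau$ implies $\rho\leT\tau$ by
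induction on $\rho$, and the second claim of (i) follows. Reflexivity
and (iv) are inductions on the type. Items (ii) and (iii) unfold the
definition.\qed
\end{proof}

Intermediate terms of a comparison may contain \emph{auxiliary
symbols}. For each type declaration there are two auxiliary function
symbols, written $\langle\vec u\rangle^0_\tau$ and
$\langle\vec u\rangle^1_\tau$, where $\tau$ is the output type. For
each functional type there is an auxiliary binder, written $[x]u$. The
symbols $\langle\,\rangle^0$ and the auxiliary binders form one class
of the precedence, \emph{layer~0}. The symbols $\langle\,\rangle^1$
form a greater class, \emph{layer~1}, which is below all ordinary
symbols. Both layers have status $mul$. \emph{Extended terms} are
terms that may use these symbols. For $u:\sigma\ra\tau$ and
$v:\sigma$, we abbreviate $\langle u,v\rangle^0_\tau$ to $u\cdot v$,
associating to the left.

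\subsection{Notations}

Below, $X$ and $Y$ are finite sets of extended terms. We write
\begin{itemize}
\item $s\succ^X t$ for the main relation, omitting $X$ when it is
  empty, and $s\succ^X Y$ when $s\succ^X y$ for all $y\in Y$;
\item $s\sT{X}t$ when $s\succ^X t$, $\ty(t)\leT\ty(s)$, and $\ty(s)$
  accepts the type of each member of $X$;
\item $v\sqsupset^X_s t$ when $v\sT{Y}t$ for some $Y$ such that
  $s\succ^X Y$;
\item $s>t$ for $s\sT{\emptyset}t$, and $\geq$ for the reflexive
  closure of $>$.
\end{itemize}

\subsection{Ordering Definition}

\begin{definition}\label{d:ord}
The relations $\succ^X$ are the least ones such that $s\succ^X t$
whenever $s$ is not a variable, has head symbol $h$, and one of the
following holds:
\begin{enumerate}
\item $t\in X$;
\item \begin{enumerate}
  \item $s=f(\vec s)$ and $t=s_i$ for some $i$;
  \item $s=\kappa x.b$ and $t=b\{x\mapsto w\}$, where $s\succ^X w$;
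  \end{enumerate}
\item \begin{enumerate}
  \item $t=g(\vec t)$, $h\gtF g$ and $s\succ^X\vec t$;
  \item $t=\kappa z.v$, $h\gtF\kappa$ and $s\succ^{X\cup\{z\}}v$,
    where $z$ is not free in $s$ or $X$;
  \end{enumerate}
\item \begin{enumerate}
  \item $s=f(\vec s)$, $t=g(\vec t)$, $f\eqF g$, $s\succ^X\vec t$ and
    $\vec s\,(\sqsupset^X_s)_{stat_f}\,\vec t$;
  \item $s=\kappa x.b$, $t=\kappa x.b'$ and $b>b'$;
  \end{enumerate}
\item $s\succ^X v$ and $v\sqsupset^X_s t$ for some $v$;
\item $s=[x](t\cdot x)$ and $x\notin\Var(t)$.
\end{enumerate}
The \emph{transitive path ordering} is the restriction of $>$ to terms.
\end{definition}

Cases~2, 3 and~4 are the subterm, precedence and status cases. The
type check in $v\sT{Y}t$ bounds both what is extracted from $v$ and
what is supplied to it. Both halves are needed. Without the first,
$d(c(F))>F$ would hold for $c:(o\ra o)\ra o$, which encodes the
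untyped $\lambda$-calculus. Without the second,
$a\gtF f\gtF @,\lambda$ would give $f(a)>@(\lambda x.f(x),a)>f(a)$, a
loop taken from~\cite{BJR15}.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] If $s\succ^X t$, then $\Var(t)\subseteq\Var(s)\cup\Var(X)$.
\item[(ii)] If $s\succ^X t$ and $X\gamma\subseteq Y$, then
  $s\gamma\succ^Y t\gamma$, by a derivation of no greater height.
\item[(iii)] $s\succ^X v>t$ implies $s\succ^X t$. The relations $>$
  and $\sqsupset^X_s$ are transitive.
\item[(iv)] $>$ is monotonic. It contains $\beta$ and $\eta$, both for
  $\lambda,@$ and for their auxiliary counterparts.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) are inductions on the derivation, renaming bound
variables in Cases~2b, 3b, 4b and~6. The first claim of (iii) is
Case~5 with $Y=\emptyset$. If $v\sT{Y}u\sT{Y'}t$, then
$v\sT{Y\cup Y'}t$ by (ii), Cases~1 and~5, and
Lemma~\ref{l:types}(i). This gives the other claims of (iii).

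Monotonicity follows from Cases~2a, 4 and~5. A $\beta$-redex $s$ with
arguments $\kappa x.b$ and $w$ satisfies $s\succ\{\kappa x.b,w\}$, and
$\kappa x.b\sT{\{w\}}b\{x\mapsto w\}$ by Cases~1 and~2b. So Case~5
applies. Auxiliary $\eta$ is Case~6. Finally, if $x\notin\Var(t)$,
then $\lambda x.@(t,x)>[x]@(t,x)>[x](t\cdot x)>t$ by Cases~3b, 4b
and~6.\qed
\end{proof}

\begin{example}
Brouwer's ordinals have a constructor $lim:(Nat\ra Ord)\ra Ord$, whose
recursor rule is
\[
s=rec(lim(F),U,V,W)\;\ra\;@(@(W,F),\lambda n.rec(@(F,n),U,V,W)).
\]
Take $|Nat|=(0,+)$, $|Ord|=(1,+)$, and $rec\gtF lim\gtF @,\lambda$.
Since $Nat\ra Ord\leT Ord$, we have $lim(F)>F$, hence $s\succ F$.
Since $Ord$ accepts $Nat$, Case~3a gives
$lim(F)\sT{\{n\}}@(F,n)$. The recursive call is then obtained by
Case~4a, and the rest of the right-hand side by Cases~2a and~3.
\end{example}

\begin{example}
Let $c:(A'\ra o)\ra A$ and $c':(A\ra o)\ra A'$, with the rules
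$d(c(F))\ra F$ and $d'(c'(G))\ra G$. Take $|o|=(0,+)$, $|A|=(1,+)$ and
$|A'|=(1,-)$. Then $A'\ra o\leT A$ and $A\ra o\leT A'$, so Cases~2a
and~5 orient both rules. Accessibility in CPO would require each of
$A,A'$ to be strictly below the other.
\end{example}

\section{Strong Normalization}\label{s:sn}

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(i)] For every choice of parameters, $>$ is a higher-order
  reduction ordering.
\item[(ii)] It is decidable whether $s>t$ holds for terms $s$ and $t$,
  given the signs and relative indices of their sorts, and the
  precedence and statuses of their symbols.
\item[(iii)] Every instance of CPO~\cite{BJR15}, with accessible
  subterms and small symbols, is contained in an instance of $>$. Some
  rule oriented by an instance of $>$ lies outside the transitive
  closure of every instance of CPO.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are proved in Sections~\ref{s:dec}
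and~\ref{s:cpo}. By Lemma~\ref{l:basic}, part (i) only requires
well-foundedness, which we prove now.

\subsection{Candidate Terms}

For this section we enlarge the syntax once more. \emph{Candidate
terms} are generated like extended terms, with in addition a
\emph{choice constant} $\ch^Z_\tau:\tau$ for each type $\tau$ and each
countable set $Z$ of ground candidate terms. This inductive definition
closes at stage $\omega_1$. A choice constant is incomparable with all
other symbols. We add one case to Definition~\ref{d:ord}:
\begin{quote}
2(c) \quad $s=\ch^Z_\tau$ and $t\in Z$.
\end{quote}
Lemma~\ref{l:basic} remains valid and the relations only grow, so it
suffices to prove well-foundedness on candidate terms.

\subsection{Candidate Interpretations}

\begin{lemma}\label{l:rank}
There is a map $\rk$ from types to levels such that
$\rk(\sigma)\leq\rk(\tau)$ if $\sigma\leT\tau$, and
$\rk(\sigma)\leq\overline{\rk(\tau)}$ if $\tau$ accepts $\sigma$.
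\end{lemma}

\begin{proof}
Call a level \emph{regular} if its sign is $+$ or its index is a limit
ordinal. A sort of level $(\alpha,\epsilon)$ gets the rank
$(\omega(1+\alpha),\epsilon)$. Let $\rk(\sigma\ra\tau)$ be the least
regular $\ell$ such that $\rk(\tau)\leq\ell$ and
$\ell\not\leq\rk(\sigma)$. To see that it exists, take the least index
$\beta$ of such an $\ell$. If both signs were possible at $\beta$,
then $\beta$ would be a limit exceeding the indices of $\rk(\sigma)$
and $\rk(\tau)$. The successor of the larger of these indices would
then contradict minimality.

By construction, $\rk(\out(\tau))\leq\rk(\tau)$, and
$\rk(\tau)\not\leq\rk(\tau')$ for all $\tau'\in\In(\tau)$. We prove
both claims by induction on $\sigma$; for a given $\sigma$, the second
follows from the first and this remark. The first is clear if $\sigma$
is a sort. If $\sigma_1\ra\sigma_2\leT\tau$, then
Lemma~\ref{l:types}(ii) and the induction hypothesis give
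$\rk(\sigma_2)\leq\rk(\tau)$ and $\rk(\tau)\not\leq\rk(\sigma_1)$. As
$\rk(\tau)$ is regular, $\rk(\sigma_1\ra\sigma_2)\leq\rk(\tau)$.\qed
\end{proof}

The rank of a term is the rank of its type. For a set $C$ of ground
candidate terms and ground $v$, write $v\rhd_C u$ if $v\sT{Y}u$ for
some finite $Y\subseteq C$. Then $u$ is ground as well.

\begin{lemma}\label{l:fix}
There is a set $C$ whose members are exactly the ground candidate
terms that start no infinite $\rhd_C$-chain.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rank}, ranks do not increase along a chain, and a
chain starting at rank $\ell$ only uses members of $C$ of rank at most
$\bar\ell$. We define $C$ by recursion on the index $\alpha$ of the
rank. Let $D$ be the part already defined. For a set $N$ of ground
terms of rank $(\alpha,-\epsilon)$, let $G^\epsilon(N)$ be the set of
ground terms of rank $(\alpha,\epsilon)$ that start no infinite
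$\rhd_{D\cup N}$-chain. Both $G^+$ and $G^-$ reverse inclusion, so
$G^+\circ G^-$ has a fixpoint $P$ by the Knaster--Tarski theorem. We
add $P$ and $G^-(P)$ to $C$.\qed
\end{proof}

We fix such a set $C$ and call its members \emph{computable}. Thus
$\rhd_C$ is well-founded on $C$, and a ground term is computable iff
all its $\rhd_C$-successors are.

\subsection{Computability Properties}

\begin{lemma}\label{l:choice}
If $Z\subseteq C$, then $\ch^Z_\tau\in C$.
\end{lemma}

\begin{proof}
If $\ch^Z_\tau\succ^X t$ and $X\subseteq C$, then $t\in C$, by
induction on the derivation. Indeed only Cases~1, 2c and~5 apply. In
Case~5, $v$ and $Y$ are computable by induction hypothesis, so
$v\rhd_C t$.\qed
\end{proof}

\begin{lemma}\label{l:eta}
Let $u:\sigma\ra\tau$ be ground. If $u\cdot w\in C$ for all computable
$w:\sigma$, then $u\in C$.
\end{lemma}

\begin{proof}
Otherwise there is an infinite chain
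$u=u_0\sT{Y_0}u_1\sT{Y_1}\cdots$ with all $Y_i\subseteq C$. By
Lemma~\ref{l:types}(i), $\sigma\ra\tau$ accepts the types of the
members of all $Y_i$. Let $Z$ consist of those members whose type is
$\leT\sigma$. By Lemma~\ref{l:types}(iii), $\tau$ accepts the types of
the members of $Y_i'=Y_i\setminus Z$.

Put $w=\ch^Z_\sigma$, which is computable, and
$v_i=\langle u_i,w\rangle^0_\tau$. Since $w>y$ for all $y\in Z$, we
have $v_i\succ^{Y'_i}Y_i$, hence
$u_i\sqsupset^{Y'_i}_{v_i}u_{i+1}$. Cases~5 and~4a give
$v_i\sT{Y_i'}v_{i+1}$. So $v_0=u\cdot w$ starts an infinite
$\rhd_C$-chain, a contradiction.\qed
\end{proof}

Call a ground term \emph{prepared} if it is $f(\vec s)$ with
$\vec s\subseteq C$ and $f$ not a choice constant, or if it is
$\kappa x.b$ with $b\{x\mapsto w\}\in C$ for all computable $w$ of the
type of $x$.

\begin{lemma}\label{l:prep}
Prepared terms are computable.
\end{lemma}

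\begin{proof}
We compare prepared terms first by the precedence of their heads. For
equivalent function symbols, we then compare the arguments by
$(\rhd_C)_{stat}$. For terms $\kappa x.b$ with the same binder, we
compare the terms $b\{x\mapsto\ch^\emptyset\}$ by $\rhd_C$. This
relation is well-founded, and provides the outer induction.

Let $s$ be prepared. It suffices to show that $s\succ^X t$ and
$X\subseteq C$ imply $t\in C$. We do so by an inner induction on the
height of the derivation.
\begin{itemize}
\item Cases~1 and~2a hold by assumption. So does Case~2b, since $w$ is
  computable by the inner hypothesis.
\item In Case~3a, $t$ is prepared by the inner hypothesis. In Case~3b,
  Lemma~\ref{l:basic}(ii) gives
  $s\succ^{X\cup\{w\}}v\{z\mapsto w\}$ for each computable $w$, with a
  shorter derivation, so $t$ is prepared again. In both cases the head
  decreases, and the outer hypothesis applies.
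\item In Case~4a, the terms $\vec t$ and the sets $Y$ used by
  $\sqsupset^X_s$ are computable by the inner hypothesis. Hence $t$ is
  prepared and $\vec s\,(\rhd_C)_{stat}\,\vec t$, so the outer
  hypothesis applies.
\item In Case~4b, $b\{x\mapsto w\}>b'\{x\mapsto w\}$ for all
  computable $w$. So $t$ is prepared and smaller than $s$.
\item In Case~5, $v$ and $Y$ are computable by the inner hypothesis,
  and $v\rhd_C t$.
\item In Case~6, $t\cdot w\in C$ for all computable $w$, because $s$
  is prepared. We conclude by Lemma~\ref{l:eta}.\qed
\end{itemize}
\end{proof}

\subsection{Strong Normalization}

Let $t$ be an extended term, and let $\gamma$ map its free variables
to computable terms. Then $t\gamma$ is computable, by induction on $t$
and Lemma~\ref{l:prep}. Now let $\gamma$ map each free variable of $t$
to the constant $\ch^\emptyset$ of its type. By Lemma~\ref{l:basic},
an infinite $>$-chain from $t$ would give an infinite $\rhd_C$-chain
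from $t\gamma$. This proves Theorem~\ref{t:main}(i).

\section{Decidability}\label{s:dec}

Choice constants play no further role. We write $\vdash$ for
derivability in intuitionistic propositional logic with implication
$\Ra$ as its only connective. It is decidable for finite sets of
hypotheses. We use the following theorem of Diego~\cite{D66}, also
proved in~\cite{U74}: \emph{over finitely many atoms, there are only
finitely many implicational formulas up to intuitionistic
equivalence}. For a finite set $B$ of formulas, $B\Ra a$ is the
iterated implication with premises $B$, in any order. For a set $E$,
$\Delta\vdash E$ means that $\Delta\vdash a$ for all $a\in E$.

\subsection{The Theory of a Term}

Fix terms $s_0$ and $t_0$. Name the bound variables of $t_0$ apart
from each other and from the free variables of $s_0$ and $t_0$. The
\emph{items} are the subterms and the bound variables of $t_0$,
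together with new variables $z^p_1:\tau_1,\dots,z^p_n:\tau_n$ for each
item $p:\tau_1\ra\dots\ra\tau_n\ra A$. The new variables have smaller
types than $p$, so there are finitely many items. Items keep the names
of their bound variables. An equation between an item and a term is
still read up to renaming.

Each item $p$ as above gives an atom $\pi_p$ and a formula
\[
\hat p\;=\;\widehat{z^p_1}\Ra\dots\Ra\widehat{z^p_n}\Ra\pi_p .
\]
Formulas have types: $\ty(\pi_p)=A$ and
$\ty(a\Ra b)=\ty(a)\ra\ty(b)$. Thus $\ty(\hat p)=\ty(p)$. Let
$\Phi_\tau$ be the set of formulas whose type is $\leT\tau$.

A \emph{valuation} $\xi$ maps finitely many variables $x$, none of
them an item, to finite sets $\xi(x)\subseteq\Phi_{\ty(x)}$. Its
extension to a fresh variable is written $\xi,x{:}B$.

\begin{definition}\label{d:theory}
For an extended term $u$, the sets of formulas $\Gamma_\xi(u)$,
$S_\xi(u)$ and $W_\xi(u)$ are defined by induction on the size of
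$u$. If $u$ is a variable outside the domain of $\xi$, then
$\Gamma_\xi(u)=S_\xi(u)=\emptyset$. Otherwise
\[
S_\xi(u)=\{a\in\Phi_{\ty(u)}\mid\Gamma_\xi(u)\vdash a\}.
\]
In all cases,
$W_\xi(u)=S_\xi(u)\cup\{\hat p\mid p\text{ is an item and }p=u\}$. For
$x$ in the domain of $\xi$, $\Gamma_\xi(x)=\xi(x)$. If $u$ has head
$h$, then $\Gamma_\xi(u)$ consists of the following \emph{axioms},
where $p$ ranges over items:
\begin{enumerate}
\item[(2a)] the members of all $W_\xi(u_i)$, if $u=f(\vec u)$;
\item[(2b)] $B\Ra a$, if $u=\kappa x.b$ with $x$ fresh,
  $B\subseteq\Phi_{\ty(x)}$ is finite and $a\in W_{\xi,x:B}(b)$;
\item[(3a)] $\hat p_1\Ra\dots\Ra\hat p_n\Ra\hat p$, if $p=g(\vec p)$
  and $h\gtF g$;
\item[(3b)] $(\hat y\Ra\hat q)\Ra\hat p$, if $p=\kappa y.q$ and
  $h\gtF\kappa$;
\item[(4a)] $B\Ra\hat p_1\Ra\dots\Ra\hat p_n\Ra\hat p$, if
  $u=f(\vec u)$, $p=g(\vec p)$, $f\eqF g$, $B$ is finite and
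  $\vec u\,(R_B)_{stat_f}\,\vec p$. Here $v\,R_B\,q$ means that
  $(B'\Ra\hat q)\in S_\xi(v)$ for some $B'\subseteq B$;
\item[(4b)] $\hat p$, if $u=\kappa x.b$, $p=\kappa y.q$ and
  $\hat q\in S_\xi(b\{x\mapsto y\})$.
\end{enumerate}
\end{definition}

The set $S$ describes strict comparisons, and $W$ adds equality. Both
are contained in $\Phi_{\ty(u)}$, and depend only on the values of
$\xi$ on $\Var(u)$, up to logical equivalence. We omit $\xi$ when it
is fixed. Our aim is the following.

\begin{proposition}\label{p:char}
$s_0>t_0$ iff $\hat t_0\in S_\emptyset(s_0)$.
\end{proposition}

We first check that the condition is effective.

\begin{lemma}\label{l:eff}
Membership in $S_\emptyset(s_0)$ is decidable.
\end{lemma}

\begin{proof}
Close the types of the subterms and bound variables of $s_0$ under
$\In$. This gives a finite set of types. For each $\tau$ in it, we
compute a finite set $\Psi_\tau\subseteq\Phi_\tau$ that represents
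every formula of $\Phi_\tau$ up to equivalence. Start with the atoms
of $\Phi_\tau$. Whenever $b\in\Psi_\tau$, $a\in\Psi_{\tau'}$ and
$\tau'\in\In(\tau)$, add $a\Ra b$ to $\Psi_\tau$, unless an equivalent
formula is already there. This stops by Diego's theorem. All formulas
are then represented, by Lemma~\ref{l:types}(ii) and induction on the
formula.

Let $u$ be a subterm of $s_0$, up to replacing variables by
variables. By induction on its size, we compute for any $\xi$ a finite
set equivalent to $\Gamma_\xi(u)$, which decides membership in
$S_\xi(u)$ and $W_\xi(u)$. In (2a) and (2b), it suffices to take the
members of the sets $S$ and $B$ among the representatives. In (4a), it
suffices to take $B$ within the union of the $\Psi_{\tau'}$ for
$\tau'\in\bigcup_i\In(\ty(u_i))$. Indeed, replacing $B$ by
representatives of the members of the sets $B'$ actually used yields
an axiom that implies the original one. The other axioms are finite in
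number.\qed
\end{proof}

\subsection{From Comparisons to Proofs}

\begin{lemma}\label{l:cong}
\begin{enumerate}
\item[(i)] Let $s=f(\vec s)$ and $t=g(\vec t)$ with $f\eqF g$. Assume
  $\Delta\vdash\Gamma(s)$ and $\Delta\vdash W(t_j)$ for all $j$. Write
  $v\,Q\,u$ if for each $a\in W(u)$ there is a finite $B$ with
  $\Delta\vdash B$ and $(B\Ra a)\in S(v)$. If
  $\vec s\,Q_{stat_f}\,\vec t$, then $\Delta\vdash W(t)$.
\item[(ii)] Let $s=\kappa x.b$ and $t=\kappa x.b'$ with $x$
  fresh. Assume $W_{\xi,x:B}(b')\subseteq S_{\xi,x:B}(b)$ for all $B$,
  and $W_\xi(b'\{x\mapsto y\})\subseteq S_\xi(b\{x\mapsto y\})$ for
  all items $y$ that are variables of the type of $x$. Then
  $W_\xi(t)\subseteq S_\xi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The axioms (2a), (3a) and (3b) of $t$ follow from $\Delta$ by
assumption. Let $p=g'(\vec p)$ be an item with $g'\eqF g$, such that
either $\vec t\,(R_B)_{stat}\,\vec p$, or $t=p$ and $B=\emptyset$.
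Suppose that $s_i\,Q\,t_j$, and that $t_j=p_k$ or
$t_j\,R_B\,p_k$. Then $W(t_j)$ contains $B'\Ra\hat p_k$ for some
$B'\subseteq B$. Hence $S(s_i)$ contains $B''\Ra B'\Ra\hat p_k$ for
some $B''$ derivable from $\Delta$.

Using~(\ref{e:comp}), and adding the finitely many sets $B''$ to $B$,
we obtain a set $B_1$ with $\Delta\cup B\vdash B_1$ and
$\vec s\,(R_{B_1})_{stat}\,\vec p$. The corresponding axiom (4a) of
$s$ gives $\Delta\vdash B\Ra\hat p_1\Ra\dots\Ra\hat p_n\Ra\hat p$. This
covers the axioms (4a) of $t$. When $t=p$ it also gives
$\Delta\vdash\hat p$, since $\hat p_j\in W(t_j)$.

(ii) The assumptions give $\Gamma(t)\subseteq\Gamma(s)$. If $t$ equals
an item $p=\kappa y.q$, then $\hat q\in W(b'\{x\mapsto y\})$, so
$\hat p$ is an axiom (4b) of $s$.\qed
\end{proof}

\begin{lemma}\label{l:subst}
Let $x$ be in the domain of $\xi$, and let $w$ have the type of $x$,
with $x\notin\Var(w)$ and $\xi(x)\vdash W_\xi(w)$. If $x\in\Var(b)$,
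then $W_\xi(b\{x\mapsto w\})\subseteq S_\xi(b)$.
\end{lemma}

\begin{proof}
We use induction on the size of $b$, for all $\xi$. The case $b=x$
holds by definition. If $b=f(\vec b)$, apply Lemma~\ref{l:cong}(i)
with $\Delta=\Gamma(b)$. The arguments containing $x$ are $Q$-related
to their instances by induction hypothesis, there is at least one of
them, and the other arguments are unchanged. If $b$ is headed by a
binder, the induction hypothesis gives the assumptions of
Lemma~\ref{l:cong}(ii).\qed
\end{proof}

\begin{lemma}\label{l:sound}
Let $\xi$ be any valuation, and write $W(X)=\bigcup_{w\in X}W(w)$.
\begin{enumerate}
\item[(i)] If $s\succ^X t$, then $\Gamma(s)\cup W(X)\vdash W(t)$.
\item[(ii)] If $s\sT{X}t$ and $a\in W(t)$, then $(B\Ra a)\in S(s)$ for
  some finite $B\subseteq W(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given derivation, (ii) follows from (i) by the deduction
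theorem, since the type check puts $B\Ra a$ in $\Phi_{\ty(s)}$ by
Lemma~\ref{l:types}. We prove (i) by induction on the height, for all
$\xi$. Put $\Delta=\Gamma(s)\cup W(X)$. Cases~1 and~2a are immediate.

\emph{Case 2b.} By induction hypothesis $\Delta\vdash W(w)$. By
Diego's theorem, some finite $B\subseteq W(w)$ is equivalent to
$W(w)$. Take $x$ fresh. Then $W_\xi(t)\subseteq W_{\xi,x:B}(b)$, by
Lemma~\ref{l:subst} if $x\in\Var(b)$ and trivially otherwise. The
axioms (2b) of $s$ give $\Delta\vdash W(t)$.

\emph{Case 3a.} The axioms (2a) of $t$ follow by induction
hypothesis. Its other axioms follow from the axioms (3a) and (3b) of
$s$, because $h\gtF g$. If $t$ equals an item $p$, then
$\hat p_j\in W(t_j)$, and an axiom (3a) of $s$ gives $\hat p$.

\emph{Case 3b.} We may take $z$ fresh. The induction hypothesis for
$\xi,z{:}B$ gives $\Delta\cup B\vdash W_{\xi,z:B}(v)$, hence the
axioms (2b) of $t$. The axioms (3a) and (3b) of $t$ are axioms of
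$s$. It remains to derive $\hat p$ when $p=\kappa y.q$ and
$\hat q\in W(v\{z\mapsto y\})$; this covers both (4b) and the case
$t=p$. By Lemma~\ref{l:basic}(ii),
$s\succ^{X\cup\{y\}}v\{z\mapsto y\}$ has a shorter derivation. Since
$W(y)=\{\hat y\}$, we get $\Delta\vdash\hat y\Ra\hat q$, and an axiom
(3b) of $s$ gives $\hat p$.

\emph{Case 4a.} By the induction hypotheses (i) and (ii), the pairs
related by $\sqsupset^X_s$ in the derivation are related by $Q$. We
conclude by Lemma~\ref{l:cong}(i).

\emph{Case 4b.} The induction hypothesis (ii), applied to $b>b'$ and
to its instances under $\{x\mapsto y\}$, gives the assumptions of
Lemma~\ref{l:cong}(ii).

\emph{Case 5.} We have $\Delta\vdash W(v)\cup W(Y)$ by (i). For
$a\in W(t)$, (ii) gives $(B\Ra a)\in W(v)$ with $B\subseteq W(Y)$. So
$\Delta\vdash a$.

\emph{Case 6.} Let $t:\sigma\ra\tau$ and $a\in W(t)$. By
Lemma~\ref{l:types}(iii), permuting the premises of $a$ turns it into
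$B\Ra a'$ with $B\subseteq\Phi_\sigma$ and $a'\in\Phi_\tau$. Now
$\Gamma_{\xi,x:B}(t\cdot x)$ contains $a$ and $B$, so
$a'\in S_{\xi,x:B}(t\cdot x)$. Hence $B\Ra a'$ is an axiom (2b) of
$s$.\qed
\end{proof}

Since $\hat t_0\in W(t_0)$, Lemma~\ref{l:sound}(ii) gives the
left-to-right implication of Proposition~\ref{p:char}.

\subsection{From Proofs to Comparisons}

We now realize formulas by extended terms. An axiom (3b) can only be
read as intended if $y$ is not already free in the context. We deal
with this by letting a term realize an atom vacuously when it contains
a forbidden variable. Such variables will not occur in the final
comparison.

For each item $p$, let $J^+(p)=J(p)\cup\{z^p_1,\dots,z^p_n\}$. Here
$J(p)$ consists of the variable bound at the root of $p$, if any, and
of all $J^+(q)$ where $q$ is an immediate subterm of $p$ or one of the
$z^p_i$. This recursion is well-founded. By our choice of names,
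$z^p_i\notin J(p)$, $y\notin J^+(q)$ when $\kappa y.q$ is an item, and
$J^+(t_0)\cap\Var(s_0)=\emptyset$.

For $u,v$ of the same type, write $u\lto{J}v$ if $u\geq v$ or
$\Var(u)\cap J\neq\emptyset$. By Lemma~\ref{l:basic}, this relation is
compatible with function symbols, and with $\kappa y$ when
$y\notin J$. It is also preserved when $u$ is replaced by a greater
term of the same type. For $u$ of type $\ty(a)$, we define
$u\Vdash a$ by
\[
\begin{array}{lcl}
u\Vdash\pi_p & \text{ iff } & u\lto{J(p)}p\cdot z^p_1\cdots z^p_n,\\[1mm]
u\Vdash a\Ra b & \text{ iff } & u\cdot w\Vdash b\text{ for all }w\Vdash a.
\end{array}
\]
For $u:\tau_1\ra\dots\ra\tau_n\ra A$, let
$u^\eta=[x_1]\dots[x_n](u\cdot x_1^\eta\cdots x_n^\eta)$ with fresh
$x_i:\tau_i$. This operation commutes with substitution and preserves
the set of free variables.

\begin{lemma}\label{l:real}
\begin{enumerate}
\item[(i)] If $u\geq v\Vdash a$ and $\ty(u)=\ty(v)$, then $u\Vdash a$.
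\item[(ii)] If $u\lto{J(p)}p$, then $u^\eta\Vdash\hat p$.
\item[(iii)] If $u\Vdash\hat p$, then $u^\eta\lto{J^+(p)}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is an induction on $a$, using monotonicity. We prove (ii) and
(iii) together by induction on the type of $p$, writing $z_i$ for
$z^p_i$.

For (ii), let $w_i\Vdash\hat z_i$. By (iii),
$w_i^\eta\lto{J(p)}z_i$. Therefore
\[
u^\eta\cdot w_1\cdots w_n\;\geq\;u\cdot w_1^\eta\cdots w_n^\eta
\;\lto{J(p)}\;p\cdot z_1\cdots z_n .
\]
For (iii), we may assume $\Var(u)\cap J^+(p)=\emptyset$. By (ii),
$z_i^\eta\Vdash\hat z_i$, so
$u\cdot z_1^\eta\cdots z_n^\eta\Vdash\pi_p$. This term has no free
variable in $J(p)$, so it is $\geq p\cdot z_1\cdots z_n$. The $z_i$ are
not free in $u$ or $p$. Abstracting them and using $\eta$ gives
$u^\eta\geq p$.\qed
\end{proof}

Say that $s$ \emph{yields} $a$ if $s\succ v$ for some $v\Vdash a$. If
moreover $a\in\Phi_{\ty(s)}$, then $s>v$. Call $s$ \emph{high} if its
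head is an ordinary symbol or belongs to layer~1. For high $s$,
Cases~1 and~3 show that $s\succ^X t$ whenever $t$ is built, with
layer~0 symbols and the variables they bind, from terms $v$ such that
$s\succ^X v$. In particular $s\succ^X v$ implies $s\succ^X v^\eta$.

\begin{lemma}\label{l:cons}
The set of formulas yielded by a high term is closed under $\vdash$.
\end{lemma}

\begin{proof}
Let $s\succ v_i\Vdash c_i$ and $c_1,\dots,c_k\vdash a$. Write a natural
deduction proof as a term $K$ of type $\ty(a)$, built with the
auxiliary application and binder from variables $x_i:\ty(c_i)$. By
induction on the proof, substituting realizers for the hypotheses
gives a realizer of the conclusion. Elimination of $\Ra$ is the
definition of $\Vdash$, and introduction uses $\beta$ and
Lemma~\ref{l:real}(i). So $s\succ K\{\vec x\mapsto\vec v\}\Vdash a$.\qed
\end{proof}

\begin{lemma}\label{l:adeq}
Let $u$ be a term without auxiliary symbols. Let $\theta$ be a
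substitution with the same domain as $\xi$, such that each $x\theta$
is high and yields all of $\xi(x)$. Then $u\theta$ yields all of
$S_\xi(u)$.
\end{lemma}

\begin{proof}
We use induction on the size of $u$. Put $s=u\theta$. If $S_\xi(u)$ is
nonempty then $s$ is high, so by Lemma~\ref{l:cons} it suffices to
show that $s$ yields all of $\Gamma_\xi(u)$. For a variable this is
the assumption. Otherwise $s$ has an ordinary head, and we treat each
kind of axiom in turn.

We shall use the following consequence of the induction hypothesis,
for $u'$ smaller than $u$ and $\xi',\theta'$ as in the statement:
\begin{quote}
$(*)$ If $r$ is high and $r\succ u'\theta'$, then $r$ yields every
$a\in W_{\xi'}(u')$.
\end{quote}
Indeed, if $a\in S_{\xi'}(u')$, then $r\succ u'\theta'>v\Vdash a$ for
some $v$. If $a=\hat p$ with $p=u'$, then $u'\theta'=p$, because no
item is in the domain of $\theta'$, and $r\succ p^\eta\Vdash\hat p$.

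\emph{Axioms (2a).} Apply $(*)$ with $r=s$.

\emph{Axioms (2b).} Let $B=\{a_1,\dots,a_n\}$. With fresh
$y_i:\ty(a_i)$, put
\[
v=[y_1]\dots[y_n]\,
\bigl\langle\, b\theta\{x\mapsto\langle\vec y\rangle^1_{\ty(x)}\}
\,\bigr\rangle^1_{\ty(a)} .
\]
Then $s\succ v$ by Cases~1, 2b and~3. Let $w_i\Vdash a_i$. The term
$\langle\vec w\rangle^1_{\ty(x)}$ is high and yields all of $B$. Extend
$\theta$ to $\theta'$ by mapping $x$ to it. Then
$v\cdot w_1\cdots w_n\geq r=\langle b\theta'\rangle^1_{\ty(a)}$, and
$r$ yields $a$ by $(*)$. By Lemma~\ref{l:real}(i), $r\Vdash a$, and so
$v\Vdash B\Ra a$.

\emph{Axioms (3a).} Put
$v=[y_1]\dots[y_n]\,g(y_1^\eta,\dots,y_n^\eta)^\eta$. Then
$s\succ v$. If $w_j\Vdash\hat p_j$ for all $j$, then
$g(w_1^\eta,\dots,w_n^\eta)\lto{J(p)}p$ by
Lemma~\ref{l:real}(iii). So $v$ realizes the axiom by
Lemma~\ref{l:real}(i,ii).

\emph{Axioms (3b).} Put $e=\kappa y.(x\cdot y^\eta)^\eta$ with $x$
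fresh, and $v=[x]e^\eta$. Then $s\succ v$. Let
$w\Vdash\hat y\Ra\hat q$ and $r=e\{x\mapsto w\}$. It suffices to show
$r\lto{J(p)}p$. If $y\in\Var(w)$, then $y\in\Var(r)\cap J(p)$.
Otherwise $r=\kappa y.(w\cdot y^\eta)^\eta$. Since
$y^\eta\Vdash\hat y$, we have $(w\cdot y^\eta)^\eta\lto{J^+(q)}q$, and
we conclude because $y\notin J^+(q)$.

\emph{Axioms (4a).} Let $X$ consist of fresh variables $y_c:\ty(c)$
for $c\in B$, and $y'_j:\ty(p_j)$. We define terms $v_j$ according to
the role of $p_j$ in $\vec u\,(R_B)_{stat}\,\vec p$.
\begin{itemize}
\item If $p_j$ is matched with an equal $u_i$, put
  $v_j=p_j=u_i\theta$.
\item Suppose $p_j$ is dominated by $u_i$, through a formula
  $c_1\Ra\dots\Ra c_k\Ra\hat p_j$ of $S_\xi(u_i)$. By induction
  hypothesis, $u_i\theta\succ r$ for a realizer $r$ of this
  formula. Put $v_j=(r\cdot y_{c_1}\cdots y_{c_k})^\eta$ and
  $Y=\{y_{c_1},\dots,y_{c_k}\}$. The term $u_i\theta$ is high and the
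  formula lies in $\Phi_{\ty(u_i)}$, so $u_i\theta\sT{Y}v_j$. Hence
  $u_i\theta\sqsupset^X_s v_j$.
\item If $p_j$ comes after the deciding position of a lexicographic
  comparison, put $v_j=(y'_j)^\eta$.
\end{itemize}
In each case $s\succ^X v_j$, so $s\succ^X g(\vec v)$ by Case~4a. Let
$v$ be $g(\vec v)^\eta$ abstracted over $X$ with auxiliary binders, in
the order of the premises of the axiom. Then $s\succ v$. If $\gamma$
maps $X$ to realizers of these premises, then
$v_j\gamma\lto{J(p)}p_j$ for all $j$, by Lemma~\ref{l:real}(iii) in
the last two cases. Hence $g(\vec v)\gamma\lto{J(p)}p$, and $v$
realizes the axiom.

\emph{Axioms (4b).} It suffices to find $r$ with
$s\succ r\lto{J(p)}p$, for then $s\succ r^\eta\Vdash\hat p$. If
$y\in\Var(s)$, take
$r=\langle b\theta\{x\mapsto\langle\,\rangle^0_{\ty(x)}\}\rangle^0_{\ty(p)}$,
in which $y$ is free. Otherwise $s=\kappa y.b'$ with
$b'=b\{x\mapsto y\}\theta$. By induction hypothesis, $b'$ is high and
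$b'\succ v\Vdash\hat q$ for some $v$. So $b'>v^\eta\lto{J^+(q)}q$, and
$r=\kappa y.v^\eta$ is suitable by Case~4b.\qed
\end{proof}

Assume now $\hat t_0\in S_\emptyset(s_0)$. Then $\ty(t_0)\leT\ty(s_0)$
and $s_0$ is high. By Lemma~\ref{l:adeq}, $s_0\succ v\Vdash\hat t_0$
for some $v$, so $s_0>v^\eta\lto{J^+(t_0)}t_0$. The free variables of
$v^\eta$ are free in $s_0$, hence lie outside $J^+(t_0)$. Therefore
$s_0>v^\eta\geq t_0$. This proves Proposition~\ref{p:char} and, with
Lemma~\ref{l:eff}, Theorem~\ref{t:main}(ii).

\begin{corollary}
It is decidable whether a finite set of rules is contained in some
instance of $>$.
\end{corollary}

\begin{proof}
The data listed in Theorem~\ref{t:main}(ii) can be chosen in finitely
many ways for the sorts and symbols of the rules. Each choice extends
to an instance, by giving the other sorts any level and leaving the
other symbols incomparable.\qed
\end{proof}

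\section{Comparison with CPO}\label{s:cpo}

\subsection{The Definition of CPO}

We recall what we need from~\cite{BJR15}. CPO uses a strict ordering
$\gg$ on types, with reflexive closure $\geqq$. It satisfies
$\sigma\ra\tau\gg\tau$. If $\sigma\ra\tau\gg\rho$, then
$\tau\geqq\rho$, or $\rho=\sigma\ra\tau'$ with $\tau\gg\tau'$. Moreover
$\gg$ stays well-founded when the pairs $(\sigma\ra\tau,\sigma)$ are
added; let $\gtrdot$ be the transitive closure of this union. There
are a precedence and statuses on $\F$. Symbols are \emph{big} or
\emph{small}, and no small symbol is above or equivalent to a big one.

Let $f$ have the curried type $\sigma_1\ra\dots\ra\sigma_n\ra A$. Its
$j$-th argument may be declared \emph{accessible} if $A$ occurs only
positively in $\sigma_j$, and $A\gtrdot A'$ for all other sorts $A'$ of
$\sigma_j$. Some sorts are \emph{basic}. If $A$ is basic, then so are
the types $\ll A$ and the types of the accessible arguments of such an
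$f$. Three subterm relations are used:
\begin{itemize}
\item $v\rhd_b u$ if $u$ is a strict subterm of $v$ of basic sort, in
  which no bound variable of $v$ is free;
\item $v\rhd_a u$ if $v$ is a symbol applied to all its arguments,
  possibly through $@$, and $v_j\unrhd_a u$ for an accessible argument
  $v_j$;
\item $v\rhd^X_@u$, which implies that $u$ and $v$ have the same sort
  and that $u=@(\dots@(u_0,x_1)\dots,x_k)$, with $v\rhd_a u_0$ and
  $\vec x\subseteq X$.
\end{itemize}

We write $\succ^X_c$ for the main relation of CPO. The ordering itself
is $s>_c t$, meaning $s\succ^\emptyset_c t$ and $\ty(s)\geqq\ty(t)$. In
a derivation of $>_c$, the set $X$ of variables is empty unless the
left-hand side has a big head. The cases for $s\succ^X_c t$ are then as
follows, with bound variables chosen fresh.

\smallskip\noindent
For $s=f(\vec s)$ with $f$ big:
\begin{enumerate}
\item[B1.] $t\in X$, or $s_i\unrhd_b\unrhd_a\geq_c t$ for some $i$;
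\item[B2.] $t=g(\vec t)$ with $g$ below $f$ or $g=@$, and
  $s\succ^X_c\vec t$; or $t=\lambda z.w$ and
  $s\succ^{X\cup\{z\}}_c w$;
\item[B3.] $t=g(\vec t)$ with $g$ equivalent to $f$,
  $s\succ^X_c\vec t$, and
  $\vec s\,({>_c}\cup{\rhd^X_@\geq_c})_{stat}\,\vec t$.
\end{enumerate}
For $s=f(\vec s)$ with $f$ small:
\begin{enumerate}
\item[S1.] $s_i\geq_c t$ for some $i$;
\item[S2.] $t=g(\vec t)$ with $g$ below $f$ or $g=@$, and
  $s>_c\vec t$;
\item[S3.] as B3, with $s>_c\vec t$.
\end{enumerate}
For $s=@(u,v)$:
\begin{enumerate}
\item[A1.] $u\succeq_c t$ or $v\geq_c t$; or $u=\lambda x.b$ and
  $b\{x\mapsto v\}\succeq_c t$;
\item[A2.] $t=@(u,v')$ and $v\succ_c v'$;
\item[A3.] $t=@(u',v')$, and each $w\in\{u',v'\}$ satisfies $u>_c w$,
  $v\geq_c w$ or $s>_c w$;
\item[A4.] $t=\lambda z.w$ and $s\succ_c w$; or $t=g(\vec t)$ with $g$
  small and $s>_c\vec t$.
\end{enumerate}
For $s=\lambda x.u$:
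\begin{enumerate}
\item[L1.] $u\geq_c t$; or $u=@(v,x)$, $x\notin\Var(v)$ and
  $v\succeq_c t$;
\item[L2.] $t=\lambda x.w$ and $u\succ_c w$;
\item[L3.] $t=\lambda z.w$, $\ty(z)\neq\ty(x)$ and $s\succ_c w$; or
  $t=g(\vec t)$ with $g$ small and $s>_c\vec t$.
\end{enumerate}

\subsection{The Inclusion}

Fix an instance of CPO, and an injective map $\nu$ from types to
ordinals such that $\sigma\gtrdot\tau$ implies
$\nu(\sigma)>\nu(\tau)$. Give the basic sorts the level $(0,+)$, and
any other sort $A$ the level $(1+\nu(A),+)$.

The \emph{weight} of $@_\tau$ and of $\lambda_\tau$ is $\nu(\tau)$. The
weight of a small symbol is the maximum of $\nu$ on its argument and
output types. In the new precedence, the big symbols keep their order
and are above all other symbols. The other symbols are compared by
weight first. At equal weight, $\lambda$ is above the small symbols,
which keep their order and are above $@$. Applications have status
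$lex$, and the other statuses are unchanged.

\begin{lemma}\label{l:cpo}
\begin{enumerate}
\item[(i)] $\sigma\gg\tau$ implies $\sigma\geT\tau$.
\item[(ii)] $v\rhd_b u$ and $v\rhd_a u$ each imply $v>u$.
\item[(iii)] $v\rhd^X_@u$ implies $v\sT{Y}u$ for some $Y\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $\sigma$. If $\sigma$ is a basic sort, so is
$\tau$. If it is another sort, all sorts of $\tau$ have smaller index,
and Lemma~\ref{l:types}(iv) applies. If $\sigma$ is functional, use
the two alternatives for $\gg$ and Lemma~\ref{l:types}(ii).

(ii) A basic sort is $\leT$ every type. By Lemma~\ref{l:types}(iv), the
type of an accessible argument is $\leT$ the corresponding sort
$A$. So in both cases every term on the path from $v$ to $u$ has a type
$\geT\ty(u)$. We follow this path by Case~2 and
Lemma~\ref{l:basic}(iii), instantiating bound variables with
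$\langle\,\rangle^0$.

(iii) Let $Y=\{x_1,\dots,x_k\}$, and let $v'$ be the term of which
$u_0$ is an argument, on the path from $v$ to $u_0$. The head of $v'$
is big, or small of weight at least $\nu(\ty(u_0))$, or an application
of greater weight. So it is above the $k$ applications of $u$, and
$v'\succ^Y u$. Every term on the path has a type $\geT\ty(u_0)$. By
Lemma~\ref{l:types}(ii), this type is $\geT\ty(u)$ and accepts the
types of $Y$. Cases~2a and~5 now carry the comparison from $v'$ up to
$v$.\qed
\end{proof}

We prove by induction on the derivation that $s\succ^X_c t$ implies
$s\succ^X t$, provided that $s$ has a big head, or that $X=\emptyset$
and $\ty(s)\geqq\ty(t)$. With Lemma~\ref{l:cpo}(i), this gives
${>_c}\subseteq{>}$. The proviso passes to all recursive calls. In A1,
A2, A4, L1 and L3 this follows from $\sigma\ra\tau\gg\tau$. In L2 we
use that $\sigma\ra\tau\geqq\sigma\ra\tau'$ implies $\tau\geqq\tau'$.
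\begin{itemize}
\item B1, S1 and A1 follow from Cases~1 and~2a and Lemmas~\ref{l:basic}
  and~\ref{l:cpo}(ii). The same holds for L1 with Case~2b; in its
  first alternative we replace $x$, which is not free in $t$, by
  $\langle\,\rangle^0$.
\item B2 is Case~3, and B3 is Case~4a by Lemma~\ref{l:cpo}(iii). The
  multiset extension of~\cite{BJR15} allows iterated replacements;
  these are covered by~(\ref{e:comp}), since $\sqsupset^X_s$ is
  transitive.
\item In S2 and S3, the types of $t$ and of its arguments are all
  $\leqq\ty(s)$, so the weight of $g$ is at most that of $f$. Then
  Case~3a applies, except in S3 with equal weights, where Case~4a
  applies.
\item A2 is monotonicity. In A3 we get $s\succ\{u',v'\}$. Either
  $\nu(\ty(u'))<\nu(\ty(u))$ and Case~3a applies, or
  $\ty(u')=\ty(u)$ and $u>u'$, and Case~4a applies.
\item In A4, the head of $t$ has weight at most
  $\nu(\ty(s))<\nu(\ty(u))$, so Case~3 applies.
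\item In L2 we get $u>w$. Case~4b applies if $\ty(s)=\ty(t)$, and
  otherwise Case~3b applies, since $s\succ^{\{x\}}u>w$. In L3, the
  head of $t$ is a $\lambda$ of smaller weight or a small symbol of no
  greater weight, so Case~3 applies.
\end{itemize}

For strictness, take variables $F:o\ra o$ and $x:o$, and the rule
\[
@(F,x)\ra ap(F,x).
\]
It is oriented by $@_{o\ra o}\gtF ap$. In CPO, $@(F,x)>_c t$ implies
$F\notin\Var(t)$, by induction on the derivation: the type check
excludes $t=F$ in A1, A2 does not apply, and A3 and A4 only use $x$
and recursive calls of the same form. Further CPO steps create no free
variable. This completes the proof of Theorem~\ref{t:main}(iii).

\begin{remark}
In~\cite{BJR15}, each type check of core CPO is shown to be necessary,
except the one on the arguments in B3, for which no counterexample was
found. That check is necessary too. Let $w:o$ be a variable, and let
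$x$ and $y$ be two other variables, of different types. By L3 and L1,
$\lambda x.w\succ_c\lambda y.w$, and symmetrically. Let $f$ and $g$ be
equivalent big symbols with output type $o$. By B2 and B1,
$f(\lambda x.w)\succ_c\lambda y.w$, and symmetrically for $g$. So
replacing $>_c$ by $\succ_c$ in B3 creates the cycle
$f(\lambda x.w)>_c g(\lambda y.w)>_c f(\lambda x.w)$.
\end{remark}

\section{Conclusion}

The transitive path ordering is a decidable higher-order reduction
ordering that contains CPO, with no restriction on the place of
application and abstraction in the precedence.

Our procedure enumerates implicational formulas up to equivalence, and
we claim no elementary bound for it. The exact complexity is open; in
practice, the rules of CPO remain available as a sufficient test. We
have decided an extension of CPO, which leaves open whether the
transitive closure of CPO itself is decidable. Polymorphic and
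dependent types are not treated here.

\end{document}
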